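\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\intM}{\mathrm{int}\,M}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}
\title[The Ahlfors and Kelvin--Nevanlinna--Royden criteria]{A short proof of the Ahlfors and Kelvin--Nevanlinna--Royden criteria on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Impera, Pigola and Setti characterized the Neumann parabolicity of a Riemannian manifold with boundary in two ways, by a maximum principle of Ahlfors type and by an $L^{2}$-divergence theorem. We give a short proof of both characterizations. The first follows from one test function. The second follows from the same test function and one orthogonal projection of the constant $1$ in a weighted Sobolev space. Equilibrium potentials, mixed boundary value problems, Green kernels and semigroups are not used.
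\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this note is to simplify the proof of the main result of D.~Impera, S.~Pigola and A.G.~Setti \cite{IPS}. That result says that a global maximum principle and a global divergence theorem are each equivalent to the Neumann parabolicity of a manifold with boundary. We begin with the definitions, which are those of \cite{IPS}.\bigskip

Throughout, $(M,g)$ is a connected Riemannian manifold with smooth boundary $\partial M$, and $\nu$ is the outward unit normal. We assume neither completeness nor orientability, and $\partial M$ may be non-compact or empty. A \emph{domain} is any open set $D\subseteq M$. We write $\partial D$ for its topological boundary in $M$, and
\[
\partial_{0}D=\partial D\cap\intM,\qquad\partial_{1}D=D\cap\partial M.
\]
Compact subsets of $D$ may meet $\partial_{1}D$. The spaces $C_{c}^{\infty}(D)$, $\Lip_{c}(D)$ and $W_{loc}^{1,2}(D)$ are understood accordingly.

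\begin{definition}
A function $u\in W_{loc}^{1,2}(D)$ is a \emph{weak Neumann subsolution} on $D$ if
\begin{equation}
\int_{D}\langle\nabla u,\nabla\varphi\rangle\leq0\qquad\text{for all }0\leq\varphi\in C_{c}^{\infty}(D).\label{sub}
\end{equation}
This is the weak form of $\Delta u\geq0$ on $D$, $\partial u/\partial\nu\leq0$ on $\partial_{1}D$. We call $M$ \emph{parabolic} if the constants are the only continuous weak Neumann subsolutions on $M$ that are bounded above.
\end{definition}

The first characterization, \cite[Theorem 0.7]{IPS}, goes back to Ahlfors in the case of Riemann surfaces \cite{AS}.

\begin{theorem}[Ahlfors maximum principle]\label{th_Ahlfors}
The following are equivalent. In (ii) and (iii), $u$ ranges over all weak Neumann subsolutions in $C^{0}(\overline{D})\cap W_{loc}^{1,2}(D)$ with $\sup_{D}u<+\infty$.
\begin{enumerate}
\item[(i)] $M$ is parabolic.
\item[(ii)] $\sup_{D}u=\sup_{\partial D}u$ for every domain $D$ with $\partial D\neq\emptyset$.
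\item[(iii)] $\sup_{D}u=\sup_{\partial_{0}D}u$ for every domain $D$ such that $\partial_{0}D$ is non-empty and dense in $\partial D$.
\end{enumerate}
\end{theorem}

The density condition in (iii) holds for all smooth domains in the sense of \cite{IPS}. It is not printed in \cite[Theorem 0.7]{IPS}, but it is implicit in the proof there, and the statement is false without it. It does not restrict the shape of $D\cap\intM$; see Appendix \ref{appendix}. Taking $D=\intM$ in (ii) gives \cite[Theorem 0.8]{IPS}, on which the height estimates of that paper rest.

\begin{corollary}
Suppose that $M$ is parabolic and $\partial M\neq\emptyset$. Then $\sup_{M}u=\sup_{\partial M}u$ for every $u\in C^{0}(M)\cap W_{loc}^{1,2}(\intM)$ that is bounded above and weakly subharmonic on $\intM$.
\end{corollary}

The second characterization concerns vector fields $X$, which need not be smooth. As in \cite[Definition 3.1]{IPS}, the functions $\Div X\in L_{loc}^{1}(M)$ and $\langle X,\nu\rangle\in L_{loc}^{1}(\partial M)$ are tied to $X$ by
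\begin{equation}
\int_{M}\varphi\Div X=-\int_{M}\langle X,\nabla\varphi\rangle+\int_{\partial M}\varphi\langle X,\nu\rangle\qquad\text{for all }\varphi\in C_{c}^{\infty}(M).\label{div}
\end{equation}
The result is \cite[Theorem 0.12]{IPS}.

\begin{theorem}[$L^{2}$-divergence theorem]\label{th_Stokes}
$M$ is parabolic if and only if
\begin{equation}
\int_{M}\Div X=\int_{\partial M}\langle X,\nu\rangle\label{stokes}
\end{equation}
for every vector field $X$ such that
\begin{enumerate}
\item[(a)] $|X|\in L^{2}(M)$;
\item[(b)] $\langle X,\nu\rangle\in L^{1}(\partial M)$;
\item[(c)] $\Div X\in L_{loc}^{1}(M)$ and $(\Div X)_{-}\in L^{1}(M)$.
\end{enumerate}
If $M$ is not parabolic, then \eqref{stokes} already fails for such a field that is the gradient of a bounded smooth function.
\end{theorem}

For $\partial M=\emptyset$ this is the Kelvin--Nevanlinna--Royden criterion of M.~Glasner \cite{Gl} and of T.~Lyons and D.~Sullivan \cite{LS}. See also \cite{GM}, and \cite{GT} for an $L^{p}$ version in which parabolicity is defined by capacity.

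The difficulty in Theorem \ref{th_Stokes} lies in two constructions: cut-off functions of small energy when $M$ is parabolic, and a field violating \eqref{stokes} when it is not. In \cite{IPS} the cut-off functions are equilibrium potentials. Their construction uses an exhaustion transversal to $\partial M$, Lieberman's theory of mixed problems on domains with corners \cite{Li}, the boundary point lemma, Schauder estimates and two passages to the limit. The field comes from a separate construction, based on the Neumann Green kernel of \cite{Gr}.

Another route is offered by Dirichlet forms. There, recurrence is known to be equivalent to the existence of cut-off functions \cite[Theorem 1.6.3]{FOT}, to Liouville properties \cite{Ka,Sc}, and to a Green formula \cite[Theorem 4.2]{HKLMS}. This route requires the theory of recurrence and of extended Dirichlet spaces, followed by a translation into the language of continuous Neumann subsolutions.\bigskip

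Here a single step replaces both constructions. We take the component $h$ of the constant $1$ orthogonal to the compactly supported functions, in a Sobolev space with an integrable weight. If $h=0$, we have the cut-off functions. If $h\neq0$, then $h$ violates the Liouville property and $\nabla h$ violates \eqref{stokes}. Beyond basic Hilbert and Sobolev space facts, we quote only the local smoothness of weak solutions of a linear Neumann problem. This holds on every manifold, parabolic or not, and local regularity theory is used in \cite{IPS} as well.

The ingredients are classical, and the contribution of this note is their arrangement. The splitting is a form of the Royden decomposition. Perturbing the energy by a positive integrable weight, and truncating minimizers, are standard devices for Dirichlet forms \cite[Chapter 1]{FOT}. The closest earlier argument is that of S.~Haeseler, M.~Keller, D.~Lenz, J.~Masamune and M.~Schmidt \cite[Section 2]{HKLMS}, inspired by \cite{GM}. In studying uniqueness of extensions, they identify such an orthogonal complement with the solutions of $\Delta u=u$. They then obtain a bounded non-negative solution violating Green's formula by comparing two resolvents.

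For Theorem \ref{th_Ahlfors} the gain is smaller, since the proof in \cite{IPS} is already short. We keep its idea of truncating $u$ at a level. Squaring the truncation avoids the lemma that a maximum of subsolutions is a subsolution, and the same computation is then reused for Theorem \ref{th_Stokes}.\bigskip

Section \ref{section-projection} contains the projection argument. Theorem \ref{th_Ahlfors} is proved in Section \ref{section-ahlfors}, and Theorem \ref{th_Stokes} in Section \ref{section-stokes}. The Appendix, which the proofs do not use, explains the density condition.

\section{Cut-off functions \& an orthogonal projection}\label{section-projection}

We use freely the chain and product rules in $W_{loc}^{1,2}$, and the following two local facts.\medskip

\noindent\textbf{Approximation.} A continuous function $\varphi\geq0$ in $W^{1,2}(D)$ with compact support in $D$ is the limit, uniformly and in $W^{1,2}$, of non-negative functions in $C_{c}^{\infty}(D)$ supported in a fixed compact set. (Use a partition of unity, reflect evenly in boundary charts, and mollify.) Hence such a $\varphi$ is admissible in \eqref{sub}, and also in \eqref{div} when $|X|\in L^{2}(M)$.\medskip

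\noindent\textbf{Regularity.} If $w\in C^{\infty}(M)$ and $h\in W_{loc}^{1,2}(M)$ satisfy
\begin{equation}
\int_{M}\big(\langle\nabla h,\nabla\varphi\rangle+wh\varphi\big)=0\qquad\text{for all }\varphi\in C_{c}^{\infty}(M),\label{weak-h}
\end{equation}
then $h$ is smooth up to the boundary, $\Delta h=wh$ on $M$, and $\partial h/\partial\nu=0$ on $\partial M$. This is textbook interior and Neumann regularity \cite[Theorems 4.16 and 4.18]{Mc}, applied in a chart and combined with the Sobolev embedding.\medskip

\begin{proposition}\label{prop_alternative}
At least one of the following holds.
\begin{enumerate}
\item[(I)] There are $\eta_{k}\in\Lip_{c}(M)$ with $0\leq\eta_{k}\leq1$ and $\int_{M}|\nabla\eta_{k}|^{2}\rightarrow0$, such that on each compact set $\eta_{k}\equiv1$ for all large $k$.
\item[(II)] There is $h\in C^{\infty}(M)$ with $0\leq h\leq1$ and $|\nabla h|\in L^{2}(M)$, such that
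\[
\Delta h\geq0,\qquad\Delta h\not\equiv0,\qquad\frac{\partial h}{\partial\nu}=0\ \text{ on }\partial M.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Using a partition of unity, fix a smooth $w>0$ on $M$ with $\int_{M}w<+\infty$. Let $\mathcal{H}$ be the space of all $f\in W_{loc}^{1,2}(M)$ with
\[
\Vert f\Vert^{2}=\int_{M}\big(|\nabla f|^{2}+wf^{2}\big)<+\infty.
\]
It is a Hilbert space because $w$ is locally bounded away from zero, and it contains $1$ because $w$ is integrable. Let $\mathcal{H}_{0}$ be the closure of $\Lip_{c}(M)$ in $\mathcal{H}$, and write
\[
1=f_{0}+h,\qquad f_{0}\in\mathcal{H}_{0},\quad h\perp\mathcal{H}_{0}.
\]
Choose $\varphi_{j}\in\Lip_{c}(M)$ converging to $f_{0}$. Replacing $\varphi_{j}$ by $\min\{1,(\varphi_{j})_{+}\}$ increases neither $|1-\varphi_{j}|$ nor $|\nabla\varphi_{j}|$, so it does not increase
\[
\Vert f_{0}-\varphi_{j}\Vert^{2}=\Vert1-\varphi_{j}\Vert^{2}-\Vert h\Vert^{2}.
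\]
We may therefore assume $0\leq\varphi_{j}\leq1$. Since $1-\varphi_{j}\rightarrow h$, it follows that $0\leq h\leq1$.

Suppose $h\neq0$. The relation $h\perp C_{c}^{\infty}(M)$ is exactly \eqref{weak-h}. So $h$ is smooth, $\Delta h=wh$ and $\partial h/\partial\nu=0$, which gives (II).

Suppose $h=0$, so that $\Vert1-\varphi_{j}\Vert\rightarrow0$. Given a compact set $K$, take $\psi\in C_{c}^{\infty}(M)$ with $0\leq\psi\leq1$ and $\psi=1$ on $K$, and take $C\geq1$ with $|\nabla\psi|^{2}\leq Cw$. The function
\[
\eta=1-(1-\psi)(1-\varphi_{j})\in\Lip_{c}(M)
\]
has values in $[0,1]$ and equals $1$ on $K$. Moreover,
\[
\int_{M}|\nabla\eta|^{2}\leq2\int_{M}\big(|\nabla\varphi_{j}|^{2}+(1-\varphi_{j})^{2}|\nabla\psi|^{2}\big)\leq2C\Vert1-\varphi_{j}\Vert^{2},
\]
which is as small as we wish for large $j$. Letting $K$ run through a compact exhaustion of $M$ gives (I).
\end{proof}

\section{Maximum principles \& the Liouville property}\label{section-ahlfors}

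Both proofs in this section rest on the following Caccioppoli-type inequality.

\begin{lemma}\label{lemma_test}
Let $u\in C^{0}(\overline{D})\cap W_{loc}^{1,2}(D)$ be a weak Neumann subsolution on a domain $D$. Let $c\in\mathbb{R}$ be such that $u<c$ on the (possibly empty) set $\partial D$. Put $v=(u-c)_{+}$ on $D$ and $v=0$ elsewhere. Then $v\in C^{0}(M)\cap W_{loc}^{1,2}(M)$ and
\begin{equation}
\int_{M}\varphi|\nabla v|^{2}\leq-\int_{M}v\langle\nabla v,\nabla\varphi\rangle\qquad\text{for all }0\leq\varphi\in\Lip_{c}(M).\label{test}
\end{equation}
\end{lemma}

\begin{proof}
The set $F=\{x\in\overline{D}:u(x)\geq c\}$ is closed in $M$ and contained in $D$, and $v$ vanishes outside $F$. So $v$ is continuous and locally $W^{1,2}$ on each of the open sets $D$ and $M\setminus F$, which cover $M$. Also, $\varphi v\geq0$ has compact support in $D$. Testing \eqref{sub} with it gives
\[
0\geq\int_{D}\langle\nabla u,\nabla(\varphi v)\rangle=\int_{M}\varphi|\nabla v|^{2}+\int_{M}v\langle\nabla v,\nabla\varphi\rangle,
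\]
because $\nabla v=\nabla u$ a.e.\ on $\{v>0\}$ and $\nabla v=0$ a.e.\ on $\{v=0\}$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th_Ahlfors})]
(i) $\Rightarrow$ (ii). By continuity, $\sup_{\partial D}u\leq\sup_{D}u<+\infty$. Take any $c>\sup_{\partial D}u$ and let $v$ be as in Lemma \ref{lemma_test}. Since $\nabla(v^{2})=2v\nabla v$, inequality \eqref{test} shows that the bounded continuous function $v^{2}$ is a weak Neumann subsolution on $M$. Hence it is constant. It vanishes on $\partial D\neq\emptyset$, so $u\leq c$ on $D$.

(ii) $\Rightarrow$ (iii). This follows from the continuity of $u$ on $\partial D$.

(iii) $\Rightarrow$ (i). Let $u$ be a continuous weak Neumann subsolution on $M$ that is bounded above. Let $p\in\intM$ and $x\neq p$. For a small closed ball $B\subset\intM$ centered at $p$, apply (iii) to the smooth domain $M\setminus B$ to get $u(x)\leq\max_{\partial B}u$. Shrinking $B$ gives $u(x)\leq u(p)$. Thus every interior point is a maximum point, and $u$ is constant.
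\end{proof}

The lemma also tells us which case of Proposition \ref{prop_alternative} occurs.

\begin{corollary}\label{cor_alternative}
If $M$ is parabolic, then (I) holds. If $M$ is not parabolic, then (II) holds.
\end{corollary}

\begin{proof}
A function $h$ as in (II) is a bounded, non-constant, smooth Neumann subsolution. So on a parabolic manifold (II) fails and (I) holds.

For the second assertion it suffices to show that (I) implies parabolicity. Let $u$ be a continuous weak Neumann subsolution on $M$ that is bounded above, and let $v=(u-c)_{+}$ with $c\in\mathbb{R}$. Use \eqref{test} with $D=M$ and $\varphi=\eta_{k}^{2}$. By the Cauchy--Schwarz inequality,
\[
\int_{M}\eta_{k}^{2}|\nabla v|^{2}\leq2\sup_{M}v\,\Big(\int_{M}\eta_{k}^{2}|\nabla v|^{2}\Big)^{1/2}\Big(\int_{M}|\nabla\eta_{k}|^{2}\Big)^{1/2}.
\]
Hence $\int_{M}\eta_{k}^{2}|\nabla v|^{2}\rightarrow0$, so $\nabla v=0$ and $v$ is constant. As $c$ is arbitrary, $u$ is constant.
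\end{proof}

\begin{remark}
Condition (I) says that every compact set has zero capacity. So we have also recovered the equivalence of this property with parabolicity, which is part of \cite[Theorem 1.5]{IPS}.
\end{remark}

\section{The $L^{2}$-divergence theorem \& its converse}\label{section-stokes}

It remains to insert the functions provided by Corollary \ref{cor_alternative} into \eqref{div} and \eqref{stokes}.

\begin{proof}[Proof (of Theorem \ref{th_Stokes})]
Let $M$ be parabolic, let $\eta_{k}$ be as in (I), and let $X$ satisfy (a)--(c). By \eqref{div},
\begin{equation}
\int_{M}\eta_{k}\Div X=-\int_{M}\langle X,\nabla\eta_{k}\rangle+\int_{\partial M}\eta_{k}\langle X,\nu\rangle.\label{parts}
\end{equation}
The first term on the right tends to $0$, by (a) and the Cauchy--Schwarz inequality. Since $0\leq\eta_{k}\leq1$ and $\eta_{k}\rightarrow1$ at every point, Fatou's lemma gives $\int\eta_{k}f\rightarrow\int f\in[0,+\infty]$ for every measurable $f\geq0$, on $M$ as well as on $\partial M$. Apply this to $(\Div X)_{\pm}$ and $\langle X,\nu\rangle_{\pm}$. By (b) and (c), only the integral of $(\Div X)_{+}$ could be infinite, so we may pass to the limit in \eqref{parts}. This proves \eqref{stokes}, and in particular $\Div X\in L^{1}(M)$.

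If $M$ is not parabolic, take $h$ as in (II) and put $X=\nabla h$. Then $|X|\in L^{2}(M)$, $\langle X,\nu\rangle=0$, and $\Div X=\Delta h$ is smooth and non-negative. So (a)--(c) hold, whereas
\[
\int_{M}\Div X>0=\int_{\partial M}\langle X,\nu\rangle.\qedhere
\]
\end{proof}

\begin{remark}
The slice theorems of \cite{IPS} use a one-sided version, \cite[Proposition 3.5]{IPS}, which follows in the same way. Let $M$ be parabolic, $|X|\in L^{2}(M)$ and $0\geq\langle X,\nu\rangle\in L_{loc}^{1}(\partial M)$. Suppose that $\Div X\geq f$ in the sense of distributions, where $f\in L_{loc}^{1}(M)$ and $f_{-}\in L^{1}(M)$. Then the right-hand side of \eqref{parts} is at least $\int_{M}\eta_{k}f$, and in the limit $\int_{M}f\leq\int_{\partial M}\langle X,\nu\rangle$.
\end{remark}

\appendix

\section{The boundary of a domain \& the density condition}\label{appendix}

The density condition in Theorem \ref{th_Ahlfors}(iii) cannot be dropped. Let $M$ be the closed unit disc in $\mathbb{R}^{2}$, which is compact and hence parabolic. Take
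\[
D=\{1/2<|x|<1\},\qquad u(x)=|x|^{2}.
\]
Then $D$ is open, $\partial_{0}D=\{|x|=1/2\}$ and $\partial_{1}D=\emptyset$. So $u$ is a weak Neumann subsolution on $D$, but $\sup_{D}u=1$ and $\sup_{\partial_{0}D}u=1/4$. The outer circle belongs to neither $\partial_{0}D$ nor $\partial_{1}D$, so no condition is imposed on it. In the proof in \cite{IPS}, density enters through the inclusion $\overline{D}_{\varepsilon}\subset D$. The restatement in \cite[Section 2]{PPS} is for smooth domains.

The condition only excludes such omitted pieces of $\partial M$. For an arbitrary domain $D$, put
\[
D^{\prime}=\overline{D}\setminus\overline{\partial_{0}D},
\]
so that $D\subseteq D^{\prime}\subseteq D\cup\partial M$. A point of $D^{\prime}\setminus D$ has a coordinate half-ball neighborhood $U$ disjoint from $\overline{\partial_{0}D}$. The connected set $U\cap\intM$ meets $D$ and misses $\partial D$, so it lies in $D$, and therefore $U\subseteq D^{\prime}$. Thus $D^{\prime}$ is a domain with $\overline{D^{\prime}}=\overline{D}$ and $\partial D^{\prime}=\overline{\partial_{0}D}$.

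Now apply Theorem \ref{th_Ahlfors} to $D^{\prime}$. On a parabolic manifold, the equality $\sup_{D}u=\sup_{\partial_{0}D}u$ then holds for \emph{every} domain $D$ with $\partial_{0}D\neq\emptyset$, once the Neumann condition is imposed on all of $(\overline{D}\cap\partial M)\setminus\overline{\partial_{0}D}$.

\end{document}
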